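\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\Kc}{\mathscr{K}}
\newcommand{\Mc}{\mathscr{M}}
\newcommand{\Tc}{\mathscr{T}}

\title{Support and rigidity of the equilibrium current\\ for families of H\'enon type maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a holomorphic family of H\'enon type maps, the equilibrium measures are the slices of the product of two Green currents. We prove that the support of this product is the closure of the union of the supports of its slices. This answers a question of Dinh and Sibony. For dissipative families, we also prove that no other horizontal positive closed current has the same slices. It follows that the varieties of periodic points are equidistributed with respect to this current.
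\end{abstract}

\noindent{\bf Classification AMS 2020:} 37F80, 37F46, 32H50, 32U40.

\tableofcontents

\section{Introduction}

A H\'enon type map of $\C^2$ is a finite composition of maps $(z_1,z_2)\mapsto(p(z_1)+az_2,z_1)$ with $\deg p\geq2$ and $a\in\C^*$. Let $(f_c)_{c\in\Sigma}$ be a holomorphic family of such maps, all of degree $d$, over a connected complex manifold $\Sigma$ of dimension $m\geq1$. Each $f_c$ has two Green currents $T_\pm(c)$ and an equilibrium measure $\mu(c)=T_+(c)\wedge T_-(c)$. Put
$$J^*(c):=\supp\mu(c).$$
This is the closure of the set of saddle periodic points \cite{BLS1}. It is contained in the compact set $K(c)$ of points whose full orbit is bounded.

The measure $\mu(c)$ varies continuously with $c$, but its support is only lower semi-continuous. Douady studied the jumps of Julia sets in one variable \cite{Do}, and Bedford, Smillie and Ueda showed that jumps also occur for H\'enon maps \cite{BSU}. All the points produced by these jumps are collected in the \emph{envelope}
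$$\Ec:=\overline{\bigcup_{c\in\Sigma}\{c\}\times J^*(c)}\ \subset\ \Sigma\times\C^2 .$$

The Green functions $\Gc^\pm(c,z)$ are plurisubharmonic (p.s.h.) in the pair $(c,z)$. They define the currents $\Tc_\pm:=\ddc\Gc^\pm$ and
$$\Mc:=\Tc_+\wedge\Tc_- .$$
The slices of $\Mc$ are the measures $\mu(c)$. We call $\Mc$ the \emph{equilibrium current}, a name used by Pham for families of polynomial-like maps \cite{Ph}. Dinh and Sibony proved that each of $\Tc_+$ and $\Tc_-$ is determined by its support, up to a constant factor, and that this support is the envelope of the supports of the slices \cite[Theorem 6.13]{DS}. They asked whether the support of $\Mc$ is also an envelope \cite[Remarks 6.14]{DS}. The answer is yes, with no assumption on the family.

\begin{theorem}\label{th_support}
For every holomorphic family of H\'enon type maps, $\supp\Mc=\Ec$.
\end{theorem}

The arguments of \cite{DS} use an extension theorem for the potential of a $(1,1)$-current, and they have no counterpart for products. Consider for instance the functions $\max(\operatorname{Re}z_1,0)$ and $\max(\operatorname{Re}(z_1-c),0)$ on $\C\times\C^2$. Like $\Gc^\pm$, they are continuous, p.s.h., and pluriharmonic where they are positive. The product of the associated currents is not zero, but all its slices vanish. To exclude this behavior for $\Mc$, we first exclude it along the unstable manifold of a saddle point. We then compare this manifold with $\Tc_-$ in the total space of the family.

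The second result is a rigidity property. We say that a set, or a current, is \emph{horizontal} if the projection $\pi:\Sigma\times\C^2\to\Sigma$ is proper on the set, or on the support of the current.

\begin{theorem}\label{th_rigid}
Assume that $K(c)$ has zero volume for every $c$. This holds if the Jacobian of $f_c$ never has modulus $1$. Then $\Mc$ is the only horizontal positive closed $(2,2)$-current whose slices are the measures $\mu(c)$.
\end{theorem}

So an equidistribution theorem for the individual maps gives one for the family. Let $P_n$ be the current of integration on the analytic set $\{f_c^n(z)=z\}$, counted with multiplicity. For $\Sigma$ reduced to a point, the next statement is due to Bedford, Lyubich and Smillie \cite{BLS2}.

\begin{corollary}\label{cor_periodic}
Under the hypothesis of Theorem \ref{th_rigid}, $d^{-n}P_n\to\Mc$ on $\Sigma\times\C^2$.
\end{corollary}

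These results have two limitations. We do not prove Theorem \ref{th_rigid} or Corollary \ref{cor_periodic} when some $K(c)$ has positive volume. Also, Dinh and Sibony proposed to study the continuity points of $c\mapsto J^*(c)$. We characterize these points in terms of $\Mc$ and give a necessary dynamical condition, but we do not obtain a dynamical classification.

Section \ref{sec_slices} contains the results on currents that do not involve dynamics. Theorem \ref{th_rigid} and its corollary are proved in Section \ref{sec_rigid}. Unstable manifolds are studied in Section \ref{sec_unstable}, and Theorem \ref{th_support} is deduced in Section \ref{sec_support}. We use the Bedford-Taylor theory of continuous p.s.h.\ functions throughout, see \cite[Chapter III]{De}.

\section{Horizontal currents and their slices}\label{sec_slices}

Our statements are local in $\Sigma$, so we work over a ball $W\subset\C^m$. Put
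$$\beta_c:=\ddc\|c\|^2,\qquad\beta_z:=\ddc\|z\|^2,\qquad\beta:=\beta_c+\beta_z .$$
A horizontal $(2,2)$-current $R$ of order $0$ on $W\times\C^2$ \emph{has slices} $(\nu_c)$ if
$$\langle R,\psi\,\beta_c^m\rangle=\int_W\langle\nu_c,\psi(c,\cdot)\rangle\,\beta_c^m$$
for every test function $\psi$. This determines the measure $\nu_c$ for almost every $c$. The letter $A$ denotes a constant which may change from line to line.

\medskip\noindent
{\bf $\bullet$ Mass and support.} We first record two consequences of Stokes' formula, of Chern-Levine-Nirenberg type.

\begin{lemma}\label{lem_mass}
Let $R$ be a positive closed $(2,2)$-current on $W\times\C^2$ supported in $\{\|z\|\leq\rho\}$.
\begin{enumerate}
\item For $W'\Subset W$, the mass of $R$ over $W'$ is at most $A\int R\wedge\beta_c^m$, with $A$ independent of $R$.
\item Let $G\geq0$ be a continuous p.s.h.\ function. If the measure $R\wedge\beta_c^m$ is carried by $\{G=0\}$, then so is $R$.
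\end{enumerate}
\end{lemma}

\begin{proof}
The trace measure of $R$ is a combination of the measures $R_j:=R\wedge\beta_z^j\wedge\beta_c^{m-j}$, $0\leq j\leq m$. Let $\theta(c)\geq0$ be a cut-off function and let $\psi\geq0$ be continuous and p.s.h. For $j\geq1$ we have
\begin{equation}\label{eq_stokes}
\begin{split}
\int\theta\,\ddc\psi\wedge R\wedge\beta_z^{j-1}\wedge\beta_c^{m-j}
&=\int\psi\,\ddc\theta\wedge R\wedge\beta_z^{j-1}\wedge\beta_c^{m-j}\\
&\leq A\int_{\supp\theta\times\C^2}\psi\,dR_{j-1}.
\end{split}
\end{equation}
Taking $\psi=\|z\|^2$, we get the first assertion by induction on $j$.

For the second one, suppose that $R_{j-1}$ is carried by $\{G=0\}$. Take $\psi:=\max(G+\epsilon(\|z\|^2-\rho^2),0)$ with $\epsilon>0$. Then the right-hand side of \eqref{eq_stokes} vanishes. On $\{G>\epsilon\rho^2\}$ we have $\ddc\psi\geq\epsilon\beta_z$, so $R_j$ has no mass there. It remains to let $\epsilon\to0$.
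\end{proof}

\noindent
{\bf $\bullet$ Currents with zero slices.} The next lemma rests on the classical solution of the $\dbar$-equation with compact support, see \cite[Section 2.3]{Ho}. It is specific to dimension $2$.

\begin{lemma}\label{lem_fiber}
Let $E\subset\C^2$ be a compact set of zero volume with connected complement. Let $S$ be a closed current of order $0$ and of bidegree $(p,q)\neq(2,2)$, supported on $E$. Then $S=0$.
\end{lemma}

\begin{proof}
After a conjugation, we can assume that $q\leq1$. Write $S=\sum_{|I|=p}dz_I\wedge S_I$. Since $S$ has pure type, it is $\dbar$-closed, and so is each $(0,q)$-current $S_I$. If $q=0$, then $S_I$ is a holomorphic function with compact support, hence zero.

Suppose that $q=1$. Then $S_I=\gamma_1\,d\overline z_1+\gamma_2\,d\overline z_2$, where the $\gamma_j$ are measures on $E$ with $\partial\gamma_1/\partial\overline z_2=\partial\gamma_2/\partial\overline z_1$. Let $N$ be the fundamental solution of $\sum\partial^2/\partial z_j\partial\overline z_j$ which is proportional to $\|z\|^{-2}$. The function
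$$g:=\frac{\partial N}{\partial z_1}*\gamma_1+\frac{\partial N}{\partial z_2}*\gamma_2$$
is locally integrable, tends to $0$ at infinity, and satisfies $\dbar g=S_I$. So $g$ is holomorphic outside $E$. By Liouville's theorem, it vanishes on every complex line which misses $E$. Since $\C^2\setminus E$ is connected, $g=0$ outside $E$. Thus $g=0$ almost everywhere, and $S_I=0$.
\end{proof}

\begin{proposition}\label{prop_slices}
Let $E\subset W\times\C^2$ be a closed horizontal set. Assume that each fiber $E_c$ has zero volume and connected complement. Let $S$ be a closed $(2,2)$-current of order $0$, supported on $E$, whose slices vanish. Then $S=0$.
\end{proposition}

\begin{proof}
Write
$$S=\sum_{I,J}dc_I\wedge d\overline c_J\wedge S_{IJ},$$
where $S_{IJ}$ has measure coefficients, involves only $dz$ and $d\overline z$, and has bidegree $(2-|I|,2-|J|)$. The hypothesis on the slices says that $S_{\varnothing\varnothing}=0$.

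Suppose that $S\neq0$. Choose $S_{IJ}\neq0$ with $|I|+|J|$ minimal. By minimality, the coefficient of $dc_I\wedge d\overline c_J$ in $dS$ is $\pm d_zS_{IJ}$, where $d_z$ is the differential in $z$. So $d_zS_{IJ}=0$.

Let $\nu$ be the image under $\pi$ of the total variation of $S$. It is locally finite because $E$ is horizontal. Disintegrating the coefficients of $S_{IJ}$ with respect to $\nu$, we obtain currents $S_c$ of order $0$ on $\C^2$, supported on $E_c$. Now test $d_zS_{IJ}=0$ against products of a function of $c$ and a form in $z$, the latter taken in a countable dense family of test forms. We find that $S_c$ is closed for $\nu$-almost every $c$. Its bidegree is not $(2,2)$, so $S_c=0$ by Lemma \ref{lem_fiber}. Hence $S_{IJ}=0$, a contradiction.
\end{proof}

\section{Rigidity of the equilibrium current}\label{sec_rigid}

We first recall some standard properties of the family, see \cite[Sections 5 and 6]{DS}. Let $\delta(c)\in\C^*$ be the Jacobian of $f_c$, and put $F(c,z):=(c,f_c(z))$. The Green functions
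$$\Gc^\pm(c,z):=\lim_{n\to\infty}d^{-n}\log^+\|f_c^{\pm n}(z)\|$$
are continuous and p.s.h., and $\Gc^\pm\circ F^{\pm1}=d\,\Gc^\pm$. The function $\Gc^\pm$ is pluriharmonic outside its zero set $\Kc_\pm$. The set $\Kc:=\Kc_+\cap\Kc_-$ is horizontal, its fibers are the sets $K(c)$, and it contains $\supp\Mc$.

The usual filtration of $\C^2$ can be chosen locally uniformly in $c$. So, locally uniformly in $c$, we have
\begin{equation}\label{eq_filtration}
\Gc^+=\tfrac12\log(1+\|z\|^2)+O(1)=\tfrac12\log(1+|z_1|^2)+O(1)\quad\text{on }\Kc_-.
\end{equation}
In particular, the sets
$$L_r:=\Kc_-\cap\{\Gc^+\leq r\},\qquad r>0,$$
are horizontal. They exhaust $\Kc_-$, and $F^{-1}(L_r)\subset L_r$.

Regularizing the continuous potentials $\Gc^\pm$, one sees that $\Mc$ has slices $\mu(c)$ and that $\mu(c)$ is continuous in $c$. In the same way, $\Tc_-\wedge\beta_c^m$ is the integral over $c$ of the currents $T_-(c)$ on the fibers.

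\begin{proof}[Proof of Theorem \ref{th_rigid}]
The compact set $K(c)$ is invariant, and $f_c$ multiplies volumes by $|\delta(c)|^2$. So $K(c)$ has zero volume when $|\delta(c)|\neq1$. Its complement is always connected. Indeed, $\Gc^++\Gc^-$ would vanish on the boundary of a bounded component, and then on this component by the maximum principle.

Let $R$ be a horizontal positive closed $(2,2)$-current with slices $\mu(c)$. Apply Lemma \ref{lem_mass} over small balls of $\Sigma$, with $G=\Gc^++\Gc^-$. It shows that $R$ is supported on $\Kc$. So Proposition \ref{prop_slices} applies to $S=R-\Mc$ and $E=\Kc$, and $R=\Mc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_periodic}]
The set $\{f_c^n(z)=z\}$ lies in $\Kc$. Each of its fibers consists of $d^n$ points, counted with multiplicity \cite[Section 5]{DS}. So $d^{-n}P_n$ is a positive closed $(2,2)$-current on $\Kc$. Its slice at $c$ is the probability measure equidistributed on these points. By the main theorem of \cite{BLS2}, this measure converges to $\mu(c)$ for every $c$.

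By Lemma \ref{lem_mass}, the sequence $d^{-n}P_n$ is relatively compact. By dominated convergence, each cluster value has slices $\mu(c)$. By Theorem \ref{th_rigid}, it is equal to $\Mc$.
\end{proof}

\begin{remark}\rm
The proof shows that $\Mc$ is unique even among the closed currents of order $0$ on $\Kc$ with slices $\mu(c)$, positive or not. In this form the statement needs a hypothesis on $K(c)$. Suppose that $m=1$ and that $f_{c_0}$ has a Siegel domain. If $\psi$ is a test function supported in this domain, then $\Mc+[c=c_0]\wedge\ddc\psi$ is closed, is supported on $\Kc$, and has slices $\mu(c)$.
\end{remark}

\section{Unstable manifolds in a family}\label{sec_unstable}

Fix $c_0\in\Sigma$ and a saddle periodic point of $f_{c_0}$. Passing to an iterate does not change $\Gc^\pm$, so we can assume that this point is fixed. Let $W$ be a small ball centered at $c_0$. The saddle has a continuation $p(c)$ over $W$, with unstable multiplier $\lambda(c)$. There is a holomorphic map $\phi:W\times\C\to\C^2$ such that $\phi(c,\cdot)$ is an injective parametrization of the unstable manifold of $p(c)$ and
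$$\phi(c,0)=p(c),\qquad f_c(\phi(c,t))=\phi(c,\lambda(c)t).$$
Define
$$\Phi_n(c,t):=\big(c,f_c^n(\phi(c,t))\big)\qquad\text{and}\qquad u:=\Gc^+\circ\Phi_0 .$$
The maps $\Phi_n$ take values in $\Kc_-$, and $\Gc^+\circ\Phi_n=d^nu$. The function $u\geq0$ is continuous, p.s.h., and pluriharmonic where it is positive. It satisfies $u(c,0)=0$ and $u(c,\lambda(c)t)=d\,u(c,t)$.

Observe that $u(c,\cdot)$ is never harmonic near $0$. Otherwise it would vanish near $0$ by the minimum principle, and then on $\C$. The map $\phi(c,\cdot)$ would take values in $K(c)$, contrary to Liouville's theorem.

\medskip\noindent
{\bf $\bullet$ The Green function along unstable manifolds.} We use the following known fact about a single map, see \cite[Section 9]{BLS1} and \cite[Lemma 5.1]{DL}. If $u(c,\cdot)$ is not harmonic on a disc $D$, then $\phi(c,D)$ contains a transverse homoclinic point of $p(c)$, and such a point belongs to $J^*(c)$. In other words,
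\begin{equation}\label{eq_BLS}
u(c,\cdot)\ \text{ is harmonic on }\ \{t:\ \phi(c,t)\notin J^*(c)\}.
\end{equation}
Here is a version of \eqref{eq_BLS} with parameters.

\begin{proposition}\label{prop_harmonic}
The function $u$ is pluriharmonic outside $\Phi_0^{-1}(\Ec)$.
\end{proposition}

\begin{proof}
Let $W'\times D$ be the product of a ball and a disc, disjoint from $\Phi_0^{-1}(\Ec)$. By \eqref{eq_BLS}, $\partial^2u/\partial t\partial\overline t=0$ there. Since $\ddc u$ is positive, the coefficients $\partial^2u/\partial t\partial\overline c_j$ also vanish. So $\partial u/\partial t$ is holomorphic in $(c,t)$. Integrating it in $t$, we get
$$u(c,t)=g(c)+H(c,t)\quad\text{on }W'\times D,$$
with $H$ pluriharmonic and $g$ continuous and p.s.h.

Suppose that $Y:=\supp\ddc g$ is not empty. Since $g$ is continuous, $\ddc g$ has no mass on proper analytic subsets. So $Y$ is not contained in such a subset. The set $Y\times D$ lies in the support of $\ddc u$, hence $u=0$ on it. Therefore the holomorphic function $\partial u/\partial t$ vanishes on $Y\times D$, and then on $W'\times D$.

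So $u$ depends only on $c$ in $W'\times D$. It is not identically zero there, because $Y\neq\varnothing$. Thus, for some $c$, the function $u(c,\cdot)$ is equal to a constant $a>0$ on $D$. Let $U$ be the component of $\{u(c,\cdot)>0\}$ which contains $D$. The function $u(c,\cdot)$ is harmonic on $U$, so it is equal to $a$ on $U$. By continuity, $U$ is closed in $\C$. This is impossible, since $u(c,0)=0$.
\end{proof}

\noindent
{\bf $\bullet$ Volume estimates.} Fix a cut-off function $\chi(t)\geq0$ on $\C$, equal to $1$ near $0$. Define positive $(1,1)$-currents $S_n$ on $W\times\C^2$ by
$$\langle S_n,\varphi\rangle:=d^{-n}\int_{W\times\C}\chi\,\Phi_n^*\varphi .$$
They are not closed. The following estimates are a substitute for closedness.

\begin{lemma}\label{lem_volume}
Let $\theta\geq0$ be a test function on $W\times\C^2$. There is a constant $A$ such that, for $0\leq j\leq n$,
\begin{gather}
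\langle S_n,\theta\beta^{m+1}\rangle\leq A,\qquad
\big\langle S_n,\theta\,(F^{-j})^*\beta_z\wedge\beta^m\big\rangle\leq A,\label{eq_direction}\\
\int_{W\times\C}\big|\ddc\big(\chi\,\Phi_n^*(\theta\beta^m)\big)\big|\leq Ad^n.\label{eq_boundary}
\end{gather}
The second inequality in \eqref{eq_direction} also holds, for all $j\geq0$, with $\Tc_-$ in place of $S_n$.
\end{lemma}

\begin{proof}
Put $v:=\frac12\log(1+\|z\|^2)$ and
$$w:=v\circ\Phi_n+v\circ\Phi_{n-j},\qquad w':=(d^n+d^{n-j})u .$$
By \eqref{eq_filtration}, $w-w'$ is bounded independently of $n$ and $j$. Also by \eqref{eq_filtration}, $u$ is the uniform limit of the functions $\frac12d^{-n}\log(1+|z_1\circ\Phi_n|^2)$. Each of them factors through a single holomorphic function, so $(\ddc u)^2=0$.

We claim that every product of $k\geq1$ factors, each equal to $\ddc w$ or $\ddc w'$, has mass $O(d^n)$ on compact subsets of $W\times\C$. For $k=1$, this holds because $w$ and $w'$ are locally $O(d^n)$. For $k\geq2$, replace the factors $\ddc w$ by $\ddc w'$ one at a time. We end with $(\ddc w')^k=0$. Each step changes the product by $\ddc(w-w')\wedge\Pi$, where $\Pi$ is a product of $k-1$ factors. On a test form $\varphi$, this current takes the value $\int(w-w')\,\Pi\wedge\ddc\varphi$, which is $O(d^n)$ by induction. The claim follows. So for every compact set $Q\subset W\times\C$,
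\begin{equation}\label{eq_graph}
\int_Q\big(\beta_c+\ddc|t|^2+\ddc w\big)^{m+1}=O(d^n).
\end{equation}

Choose $r$ such that $\Kc_-\cap\supp\theta\subset L_r$. If $\Phi_n(c,t)\in\supp\theta$, then $\Phi_n(c,t)$ and $\Phi_{n-j}(c,t)$ both lie in a fixed compact part of $L_r$. There we have $\beta_z\leq A\,\ddc v$. Hence
$$\Phi_n^*\beta+\Phi_{n-j}^*\beta_z\leq A(\beta_c+\ddc w)\quad\text{on }\Phi_n^{-1}(\supp\theta),$$
and \eqref{eq_direction} follows from \eqref{eq_graph}. The form in \eqref{eq_boundary} is the pull-back of the fixed test form $\ddc(\chi\theta\beta^m)$ on $\C\times W\times\C^2$ by the map $(c,t)\mapsto(t,\Phi_n(c,t))$. So it is dominated by a constant times the integrand of \eqref{eq_graph}. This gives \eqref{eq_boundary}.

Finally, since $\Tc_-$ is closed,
$$\big\langle\Tc_-,\theta\,(F^{-j})^*\beta_z\wedge\beta^m\big\rangle=\big\langle\Tc_-,(\|z\|^2\circ F^{-j})\,\ddc\theta\wedge\beta^m\big\rangle.$$
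The functions $\|z\|^2\circ F^{-j}$ are uniformly bounded on $L_r\cap\supp\theta$. This proves the last assertion.
\end{proof}

\noindent
{\bf $\bullet$ Comparison with the Green current.} Define
$$h(c):=\int_\C\chi\,\ddc u(c,\cdot)=\int_\C u(c,\cdot)\,\ddc\chi .$$
This function is continuous. It is positive because $u(c,\cdot)$ is not harmonic near $0$. By Lemma \ref{lem_volume}, the sequence $(S_n)$ is relatively compact.

\begin{proposition}\label{prop_domination}
Assume that $|\delta|^2\leq\kappa$ on $W$, for some constant $\kappa<d$. Then every cluster value $S$ of $(S_n)$ satisfies $S\geq h\,\Tc_-$.
\end{proposition}

We show that the two currents have the same slices and the same tangent hyperplanes. The idea of deducing the rank of a current from the growth of derivatives comes from Dujardin's work on Fatou directions \cite{Du}.

\begin{proof}
Let $\tau$ be the trace measure of $\Tc_-$. Write
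$$\Tc_-=\Theta\,\tau\qquad\text{and}\qquad S=\Theta'\tau+S'.$$
Here $\Theta$ and $\Theta'$ are measurable fields of positive $(1,1)$-forms, and $S'$ is positive and singular with respect to $\tau$. It is enough to prove that $\Theta'=h\Theta$ almost everywhere.

\smallskip\noindent
{\it Step 1. We have $\Theta'\wedge\beta_c^m=h\,\Theta\wedge\beta_c^m$ almost everywhere.}
Fix $c$. Let $\Gamma$ be a positive $(1,1)$-current with compact support in $\C^2$ such that $\ddc\Gamma$ has order $0$. Then $d^{-n}(f_c^n)_*\Gamma$ converges to $\langle T_+(c),\Gamma\rangle\,T_-(c)$. This is \cite[Corollary 6.8]{DS} for $f_c^{-1}$; the case needed here goes back to Bedford and Smillie \cite{BS}. For $\Gamma=\phi(c,\cdot)_*\chi$, it says that the slices of $S_n$ converge to $h(c)T_-(c)$. By \eqref{eq_filtration}, their masses on compact sets are bounded locally uniformly in $c$. Integrating in $c$, we get $S\wedge\beta_c^m=h\,\Tc_-\wedge\beta_c^m$. It remains to take the absolutely continuous parts with respect to $\tau$.

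\smallskip\noindent
{\it Step 2. We have $\Theta\wedge\beta_c^m\neq0$ almost everywhere.}
Let $V$ be the restriction of $\Tc_-$ to the set where $\Theta\wedge\beta_c^m=0$, that is, where $\Theta$ vanishes along the fibers of $\pi$. By positivity, $V$ involves only $dc$ and $d\overline c$. So its trace measure is a constant multiple of
$$\sigma:=V\wedge\beta_c^{m-1}\wedge\beta_z^2 .$$
The map $F$ preserves the fibers and $F^*\Tc_-=d^{-1}\Tc_-$, so $F^*V=d^{-1}V$. Moreover, $F^*\beta_z^2=|\delta|^2\beta_z^2$ modulo terms which contain some $dc_j$ or $d\overline c_j$. These terms are killed by $V\wedge\beta_c^{m-1}$. Thus $F^*\sigma=d^{-1}|\delta|^2\sigma$.

Let $L$ be the part of $L_r$ over a compact subset of $W$. Then $L$ is compact and $L\subset F(L)$. So
$$\sigma(L)\leq\sigma(F(L))\leq\frac\kappa d\,\sigma(L).$$
It follows that $\sigma(L)=0$. Such sets $L$ exhaust $\Kc_-$, hence $V=0$.

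\smallskip\noindent
{\it Step 3. We have $\|Df_c^{-j}(z)\|\to\infty$ for $\tau$-almost every $(c,z)$.}
By Step 2, $\tau$ is absolutely continuous with respect to $\Tc_-\wedge\beta_c^m\wedge\beta_z$. So we can fix $c$ and work with the measure $T_-(c)\wedge\beta_z$.

Let $L$ now be the fiber of $L_r$ over $c$. Since $f_c^{-j}(L)\subset L$,
$$\int_LT_-(c)\wedge(f_c^{-j})^*\beta_z=d^{-j}\int_{f_c^{-j}(L)}T_-(c)\wedge\beta_z\leq Ad^{-j}.$$
The smaller singular value of $Df_c^{-j}$ is $|\delta(c)|^{-j}\|Df_c^{-j}\|^{-1}$, and $(f_c^{-j})^*\beta_z$ is at least $\beta_z$ times its square. Therefore
$$\int_L\|Df_c^{-j}\|^{-2}\,T_-(c)\wedge\beta_z\leq A(\kappa/d)^j .$$
The right-hand side is summable in $j$. This proves the assertion.

\smallskip\noindent
{\it Step 4. The form $\Lambda:=\Theta+\Theta'$ has rank $1$ almost everywhere.}
Let $n\to\infty$ in \eqref{eq_direction}, with $j$ fixed. We see that the measures $(S+\Tc_-)\wedge(F^{-j})^*\beta_z\wedge\beta^m$ have locally bounded masses, uniformly in $j$. By Fatou's lemma,
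\begin{equation}\label{eq_fatou}
\liminf_{j\to\infty}\big\|\Lambda\wedge(F^{-j})^*\beta_z\big\|<\infty\quad\text{$\tau$-almost everywhere.}
\end{equation}
Consider a point where $\Lambda$ has rank at least $2$. Then $\Lambda\wedge i\xi\wedge\overline\xi\neq0$ for every $(1,0)$-covector $\xi\neq0$. So the norm of this form is at least $\epsilon\|\xi\|^2$, for some $\epsilon>0$ depending on the point. Apply this to the differentials of the two functions $z_1\circ F^{-j}$ and $z_2\circ F^{-j}$. We get
$$\big\|\Lambda\wedge(F^{-j})^*\beta_z\big\|\geq\epsilon'\,\|Df_c^{-j}\|^2$$
with $\epsilon'>0$ independent of $j$. By Step 3 and \eqref{eq_fatou}, such points form a set of zero $\tau$-measure.

\smallskip
Two positive forms whose sum has rank $1$ are proportional. So $\Theta'=a\Theta$ for a measurable function $a$. Steps 1 and 2 give $a=h$.
\end{proof}

\section{Support of the equilibrium current and continuity of Julia sets}\label{sec_support}

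\begin{proof}[Proof of Theorem \ref{th_support}]
Suppose that $\Mc$ vanishes on a product $W'\times B$ of open sets. Then $\mu(c)$ vanishes on $B$ for almost every $c\in W'$, and by continuity for every $c\in W'$. This gives $\Ec\subset\supp\Mc$.

We prove the other inclusion near a given parameter $c_0$. The inverse of a H\'enon type map is again of H\'enon type after exchanging $z_1$ and $z_2$. Passing to the inverse exchanges $\Tc_+$ and $\Tc_-$, so it preserves $\Mc$ and $\Ec$. We can therefore assume that $|\delta(c_0)|\leq1$. Use the notation of Section \ref{sec_unstable}. Take $W$ so small that Proposition \ref{prop_domination} applies and that $h\geq h_0$ on $W$ for some constant $h_0>0$.

Let $\theta\geq0$ be a test function on $W\times\C^2$ whose support misses $\Ec$. The set $\Ec$ is invariant under $F$, so $\Phi_n^{-1}(\supp\theta)$ misses $\Phi_0^{-1}(\Ec)$. By Proposition \ref{prop_harmonic}, the function $\Gc^+\circ\Phi_n=d^nu$ is pluriharmonic near $\Phi_n^{-1}(\supp\theta)$.

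Given $\epsilon>0$, choose a smooth p.s.h.\ function $G_\epsilon$ near $\supp\theta$ with $|G_\epsilon-\Gc^+|\leq\epsilon$. By Stokes' formula and \eqref{eq_boundary},
\begin{align*}
\langle S_n,\theta\,\ddc G_\epsilon\wedge\beta^m\rangle
&=d^{-n}\int\ddc\big((G_\epsilon-\Gc^+)\circ\Phi_n\big)\wedge\chi\,\Phi_n^*(\theta\beta^m)\\
&=d^{-n}\int\big((G_\epsilon-\Gc^+)\circ\Phi_n\big)\,\ddc\big(\chi\,\Phi_n^*(\theta\beta^m)\big)\ \leq\ A\epsilon,
\end{align*}
with $A$ independent of $n$ and $\epsilon$. The test form on the left is smooth and positive. Letting $n\to\infty$ along a subsequence and using Proposition \ref{prop_domination}, we obtain
$$h_0\,\langle\Tc_-,\theta\,\ddc G_\epsilon\wedge\beta^m\rangle\leq A\epsilon .$$
As $\epsilon\to0$, the currents $\ddc G_\epsilon\wedge\Tc_-$ converge to $\Mc$ near $\supp\theta$. Hence $\langle\Mc,\theta\beta^m\rangle=0$. So the positive current $\Mc$ vanishes outside $\Ec$.
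\end{proof}

The fiber of $\Ec$ over $c_0$ is the upper limit of $J^*(c)$ as $c\to c_0$. Since $J^*$ is lower semi-continuous, Theorem \ref{th_support} has the following reformulation.

\begin{corollary}\label{cor_continuity}
The map $c\mapsto J^*(c)$ is continuous at $c_0$ for the Hausdorff distance if and only if
$$\supp\Mc\cap\pi^{-1}(c_0)=\{c_0\}\times\supp\mu(c_0).$$
So the bifurcation locus of $\Mc$ with respect to $\pi$, in the sense of \cite[Section 2]{DS}, is the closure of the set of discontinuity points of $J^*$.
\end{corollary}

We end with a dynamical criterion for a jump. It says that a bounded orbit in an unstable manifold cannot be made to escape unless saddle points appear nearby. No hypothesis is needed on the Jacobian or on the Fatou components.

\begin{corollary}\label{cor_jump}
Let $\phi$ parametrize the unstable manifolds of a saddle point near $c_0$, as in Section \ref{sec_unstable}. Assume that $z_0:=\phi(c_0,t_0)$ belongs to $K(c_0)$. Then at least one of the following properties holds.
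\begin{enumerate}
\item The point $\phi(c,t)$ belongs to $K(c)$ for all $(c,t)$ near $(c_0,t_0)$.
\item There are parameters $c_n\to c_0$ and saddle periodic points of $f_{c_n}$ which converge to $z_0$.
\end{enumerate}
In particular, the first property holds if $J^*$ is continuous at $c_0$ and $z_0\notin J^*(c_0)$.
\end{corollary}

\begin{proof}
The second property means that $(c_0,z_0)\in\Ec$. If it fails, then $u$ is pluriharmonic near $(c_0,t_0)$ by Proposition \ref{prop_harmonic}. Since $u\geq0$ and $u(c_0,t_0)=0$, the function $u$ vanishes near this point. This is the first property.
\end{proof}

\end{document}
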